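\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Pers}{Pers}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

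\begin{document}

\title{Sharp stability of persistence landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how stable the persistence landscape is in each $L^p$ norm. On a compact manifold or polyhedron of dimension $n\geq2$, the landscapes of all Lipschitz functions lie in $L^p$ exactly when $p\geq n-1$, and the optimal H\"older exponent with respect to the supremum norm is $1-(n-1)/p$. The main step is to show that these spaces imply bounded degree-$n$ total persistence, the borderline case of a theorem of Cohen-Steiner, Edelsbrunner, Harer and Mileyko. On manifolds it suffices that the gradient lie in the Lorentz space $L^{n,1}$. We also find the values of $p$ for which the landscapes of bounded random Lipschitz functions always obey a central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Persistent homology describes a real-valued function $f$ by a collection of intervals, which record when the homology classes of its sublevel sets appear and disappear. The \emph{persistence landscape} of \citet{bubenik} turns these intervals into a function $\lambda(f)$ on $\N\times\R$. One can then average landscapes and compare them in $L^p$. To do so with confidence, one needs to know that $\lambda(f)$ belongs to $L^p$, and how far it can move when $f$ is perturbed.

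Bubenik's $p$-landscape stability theorem addresses this. Suppose that the $q$th powers of the lengths of the intervals have a bounded sum over all tame $1$-Lipschitz functions on a space $X$. In this case $X$ is said to \emph{imply bounded degree-$q$ total persistence}. The theorem states that tame Lipschitz functions on $X$ satisfy
\begin{equation}\label{eq:old}
 \norm{\lambda(f)-\lambda(g)}_p^p\leq C\norm{f-g}_\infty^{p-q},\qquad p\geq q,
\end{equation}
where $C$ depends on $X$, $q$, $\norm f_\infty$ and the Lipschitz constants. By \citet{csehm}, a compact Riemannian $n$-manifold satisfies the hypothesis for every $q>n$, and for no $q<n$. So \eqref{eq:old} gives stability for $p>n$.

We would like to know the best exponent, the full range of $p$, and how much regularity is needed. In this article we answer these three questions. On a compact connected Riemannian manifold of dimension $n\geq2$ we prove that
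\begin{equation}\label{eq:new}
 \norm{\lambda(f)-\lambda(g)}_p^p\leq C_X\bigl(\norm{\nabla f}_{n,1}^n+\norm{\nabla g}_{n,1}^n\bigr)\norm{f-g}_\infty^{p+1-n},\qquad p\geq n-1.
\end{equation}
Here $\norm\cdot_{n,1}$ is the Lorentz norm, which is bounded by a multiple of the $L^r$ norm for every $r>n$. No tameness is assumed and $C_X$ does not depend on $p$. The exponent, the range of $p$ and the Lorentz space are all optimal. With Lipschitz constants in place of Lorentz norms, \eqref{eq:new} holds on every finite simplicial complex of dimension $n$. For example, Lipschitz functions on a three-dimensional domain have landscapes in the Hilbert space $L^2$.

The gain of one in the exponent is elementary. The difficult part is that we may take $q=n$. We show that the lengths $\ell_j$ of the intervals of $f$, in all homological degrees, satisfy
\begin{equation}\label{eq:critical}
 \sum_j\ell_j^n\leq C_X\norm{\nabla f}_{n,1}^n .
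\end{equation}
For Lipschitz $f$, the known estimate is that $O(\delta^{-n})$ intervals are longer than $\delta$. This allows every dyadic range of lengths to contribute a fixed amount to the sum. We have to show that the different ranges cannot all do so at once.

Our approach is to blur each sublevel set with a Gaussian and then reduce the width $\sigma$ of the Gaussian. The topology of the blurred set can change only at places and scales where the set is far from a half-space. By Gaussian isoperimetry, each such event uses up about $\sigma^{n-1}$ of the perimeter of the set, and no part of the perimeter is used twice. The coarea formula then adds up the sublevel sets.

There has been much work on bounds of this kind. \citet{perez} extended the results of \citet{csehm} to H\"older functions and more general spaces. \citet{bpppss} proved, as a case of a theorem on Sobolev spaces of all orders, that $O(\delta^{-n})$ intervals are longer than $\delta$ when $\nabla f\in L^r$ with $r>n$. For such functions, their bound and Lemma~\ref{lem:trunc} below already give the exponent in \eqref{eq:new} when $p>n-1$, with a constant that blows up as $p\to n-1$. To our knowledge \eqref{eq:critical} is new even for Lipschitz functions on the sphere. \citet{skraba-turner} showed that the landscape is not H\"older continuous from the usual Wasserstein distances to $L^p$ for $p<\infty$. \citet{bubenik-zhao} and \citet{bubenik26} showed that it is $1$-Lipschitz for modified Wasserstein distances. The latter paper also identifies $\sum\ell_j^{p+1}<\infty$ as the finiteness condition for $L^p$. A central limit theorem in the supremum norm is due to \citet{cflrw}.

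We borrow several ideas. The heat flow computation in Appendix~\ref{sec:defect} is the one behind the proof of Gaussian isoperimetry by \citet{bakry-ledoux}. The principle that perimeter pays for the scales at which a set is not flat appears in \citet{ckn}, with a different proof. The role of $L^{n,1}$ goes back to \citet{stein}, and our Mayer--Vietoris argument follows \citet{bpppss}.

Section~\ref{sec:top} fixes our conventions and Section~\ref{sec:stability} states the stability theorems. The examples in Section~\ref{sec:examples} show that they are sharp. Section~\ref{sec:stat} gives the consequences for limit theorems. The longer proofs are in the appendix.

\section{Topological summaries}
\label{sec:top}

\subsection{Landscapes and Diagrams}

Let $H$ denote singular homology with coefficients in a field, either in one fixed degree or summed over all degrees. For a continuous function $f$ on a topological space and $a\leq b$, let
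\[
 \beta^{a,b}(f)=\rank\bigl(H(\{f<a\})\to H(\{f<b\})\bigr).
\]
This number can only decrease when the interval $[a,b]$ is enlarged.

From now on $X$ is a compact triangulable metric space and $f:X\to\R$ is continuous. An infinite interval would make every $L^p$ norm of the landscape infinite. So, as in the Gaussian field example of \citet{bubenik}, we cut off the infinite intervals at $\max f$.

\begin{definition}
The \emph{persistence landscape} $\lambda=\lambda(f):\N\times\R\to[0,\infty)$ is given by
\[
 \lambda_k(t)=\sup\{h>0 \mid t+h<\max f,\ \beta^{t-h,t+h}(f)\geq k\},
\]
where $\sup\emptyset=0$.
\end{definition}

Closed sublevel sets give the same landscape. We use the following facts from \citet{csgo}. The truncated persistence module has maps of finite rank between distinct parameters, so it has a countable \emph{persistence diagram} $D(f)=\{(b_j,d_j)\}$. The number $\lambda_k(t)$ is the $k$th largest of the numbers $\min(t-b_j,d_j-t)_+$. The truncated modules of $f$ and $g$ are $\norm{f-g}_\infty$-interleaved. Hence, after adding diagonal points, there is a bijection between $D(f)$ and $D(g)$ that moves each point by at most $\norm{f-g}_\infty$ in the maximum norm.

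Let $\ell_j=d_j-b_j$, and let $\Pers_q(f)=\sum_j\ell_j^q$ be the \emph{degree-$q$ total persistence}.

\subsection{Norms of Landscapes}

We give $\N\times\R$ the product of counting measure and Lebesgue measure, and write $\Lambda_p(f,g)=\norm{\lambda(f)-\lambda(g)}_p$. For $p\geq1$ and $0\leq\delta\leq\infty$, let
\[
 T_p(f,\delta)=\sum_k\int\min(\lambda_k(t),\delta)^p\,dt=\sum_j\int_{b_j}^{d_j}\min(t-b_j,d_j-t,\delta)^p\,dt .
\]
In particular,
\begin{equation}\label{eq:norm}
 T_p(f,\infty)=\norm{\lambda(f)}_p^p=\frac{2^{-p}}{p+1}\Pers_{p+1}(f).
\end{equation}
At most $\beta^{t-h,t+h}(f)$ of the numbers $\lambda_k(t)$ exceed $h$, and none does if $t+h\geq\max f$. Therefore
\begin{equation}\label{eq:layer}
 T_p(f,\delta)\leq p\int_0^\delta h^{p-1}\int_{-\infty}^{\max f}\beta^{b-2h,b}(f)\,db\,dh .
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $\eps=\norm{f-g}_\infty$. Then $\Lambda_p(f,g)^p\leq T_p(f,\eps)+T_p(g,\eps)$.
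\end{lemma}

\begin{proof}
For $h>\eps$ we have
\[
 \{f<t-h\}\subset\{g<t-h+\eps\}\subset\{g<t+h-\eps\}\subset\{f<t+h\},
\]
and also $\max g\geq\max f-\eps$. So $\lambda(g)\geq\lambda(f)-\eps$, and by symmetry $\abs{\lambda(f)-\lambda(g)}\leq\eps$, as in \citet{bubenik}. Since landscapes are nonnegative, $\abs{\lambda(f)-\lambda(g)}$ is at most the larger of $\min(\lambda(f),\eps)$ and $\min(\lambda(g),\eps)$. Take $p$th powers and integrate.
\end{proof}

\subsection{Spaces and Seminorms}
\label{sec:settings}

Let $n\geq2$. The \emph{Lorentz norm} of a measurable function or vector field $v$ is
\[
 \norm v_{n,1}=\int_0^\infty\bigl|\{\abs v>s\}\bigr|^{1/n}\,ds=\frac1n\int_0^\infty v^*(r)\,r^{1/n-1}\,dr,
\]
where $v^*$ is the decreasing rearrangement of $\abs v$. We work in two settings, each with a seminorm $[f]$.
\begin{itemize}
\item[(P)] $X$ is bi-Lipschitz homeomorphic to a finite Euclidean simplicial complex of dimension $n$, the function $f$ is Lipschitz, and $[f]=\Lip(f)$.
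\item[(M)] $X$ is a compact connected Riemannian $n$-manifold, possibly with boundary, the function $f$ is continuous with weak gradient in $L^{n,1}$, and $[f]=\norm{\nabla f}_{n,1}$.
\end{itemize}
A manifold as in (M) has a smooth triangulation, which is a bi-Lipschitz homeomorphism with a combinatorial manifold \citep{munkres}. So it is also a space as in (P).

Write $\osc$ for maximum minus minimum. If $B\subset\R^n$ is a closed ball or cube and $g$ is continuous on $B$ with weak gradient in $L^{n,1}$, then
\begin{equation}\label{eq:osc}
 \osc_Bg\leq C_n\norm{1_B\nabla g}_{n,1}
\end{equation}
\citep{stein}. Indeed, $g(x)$ differs from the mean of $g$ by at most $C_n\int_B\abs{\nabla g(y)}\abs{x-y}^{1-n}dy$, and $\int_E\abs{x-y}^{1-n}dy\leq C_n\abs E^{1/n}$ for every measurable $E$. It follows that $\osc_Xf\leq C_X[f]$ in both settings.

\section{Landscape distance and stability}
\label{sec:stability}

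We begin with the elementary improvement of \eqref{eq:old}.

\begin{theorem}\label{thm:general}
Let $f$ and $g$ be continuous functions on a compact triangulable metric space. For $q\geq1$ and $p\geq\max(1,q-1)$,
\[
 \Lambda_p(f,g)^p\leq\frac{2^{1-q}}q\bigl(\Pers_q(f)+\Pers_q(g)\bigr)\norm{f-g}_\infty^{p+1-q}.
\]
\end{theorem}

\begin{proof}
For $x>0$ we have $\min(x,\eps)^p\leq x^{q-1}\eps^{p+1-q}$. Also $\int_b^d\min(t-b,d-t)^{q-1}dt=2^{1-q}(d-b)^q/q$. Apply Lemma~\ref{lem:trunc}.
\end{proof}

So under the hypotheses of \eqref{eq:old}, the exponent $p-q$ may be replaced by $p+1-q$. The next theorem, proved in the appendix, allows $q=n$.

\begin{theorem}[Critical Total Persistence Theorem]\label{thm:critical}
In settings \textup{(P)} and \textup{(M)} there is a constant $C_X$ such that
\[
 \Pers_n(f)\leq C_X[f]^n .
\]
In particular, $X$ implies bounded degree-$n$ total persistence.
\end{theorem}

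The longest interval in degree $0$ has length $\osc_Xf$. So Theorem~\ref{thm:critical} extends the Sobolev inequality \eqref{eq:osc} from the longest interval to the $\ell^n$ norm of all of them.

\begin{theorem}[Sharp $p$-Landscape Stability Theorem]\label{thm:main}
In settings \textup{(P)} and \textup{(M)} there is a constant $C_X$ such that for all $n-1\leq p<\infty$,
\[
 \Lambda_p(f,g)^p\leq C_X\bigl([f]^n+[g]^n\bigr)\norm{f-g}_\infty^{p+1-n}.
\]
This is optimal in each homological degree $0,\ldots,n-1$, in the following sense.
\begin{enumerate}
\item There are $c,C>0$ depending only on $X$ such that for $p\geq n-1$ and $0<\eps\leq1$,
\[
 c\,\eps^{1-\frac{n-1}p}\leq\sup\Lambda_p(f,g)\leq C\eps^{1-\frac{n-1}p},
\]
where the supremum is over $1$-Lipschitz $f$ and $g$ with $\norm{f-g}_\infty\leq\eps$.
\item There is a Lipschitz function whose landscape lies in no $L^p$ with $p<n-1$.
\end{enumerate}
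\end{theorem}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:general} and~\ref{thm:critical}. The lower bound in (1) is proved in Section~\ref{sec:grid}, and (2) in Section~\ref{sec:lengths}.
\end{proof}

At $p=n-1$ the theorem gives a bound but no modulus of continuity. Section~\ref{sec:grid} shows that there is none, even when $f-g$ is constant. Nevertheless the landscape is continuous in the natural norm. We prove this and the corollary below in the appendix.

\begin{theorem}[Endpoint Continuity Theorem]\label{thm:continuity}
In setting \textup{(M)}, if $\norm{f_i-f}_\infty+[f_i-f]\to0$, then $\Lambda_{n-1}(f_i,f)\to0$.
\end{theorem}

Let $W_p$ denote the $p$-Wasserstein distance between diagrams, based on the maximum norm. The next result reaches the exponent $q=n$ in the Wasserstein stability theorem of \citet{csehm}.

\begin{corollary}\label{cor:wasserstein}
In settings \textup{(P)} and \textup{(M)}, for all $p\geq n$,
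\[
 W_p(D(f),D(g))^p\leq C_X\bigl([f]^n+[g]^n\bigr)\norm{f-g}_\infty^{p-n}.
\]
Under the hypotheses of Theorem~\ref{thm:continuity}, $W_n(D(f_i),D(f))\to0$.
\end{corollary}

\section{Examples}
\label{sec:examples}

Fix a degree $0\leq d\leq n-1$. Identify a subset of the interior of an $n$-simplex of $X$ with $[0,1]^n$ by a bi-Lipschitz map. Given a subcube of side $8\ell$, let $S$ be a round $d$-sphere of radius $2\ell$ about its center, and consider the function $-(\ell-\operatorname{dist}(x,S))_+$. Its sublevel sets at levels in $(-\ell,0)$ are tubular neighborhoods of $S$.

Now take subcubes with disjoint interiors and sides $8\ell_i$, add the corresponding functions, and extend by zero. The result has Lipschitz constant at most $C_X$ and maximum $0$. Its diagram in degree $d$ consists of the points $(-\ell_i,0)$, each taken twice if $d=0$.

\subsection{A Grid of Spheres}
\label{sec:grid}

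Use all $2^{nj}$ dyadic cubes of side $2^{-j}$, and call the resulting function $f_j$. Then $\norm{f_j}_\infty=\eps_j=2^{-j-3}$, and by \eqref{eq:norm},
\[
 \Lambda_p(f_j,0)^p\geq\frac{8^{-n}2^{-p}}{p+1}\,\eps_j^{p+1-n}.
\]
Dividing $f_j$ by a constant makes it $1$-Lipschitz. This proves the lower bound in Theorem~\ref{thm:main}(1).

The landscapes of $f_j$ and $f_j+\eps_j$ are nonzero on disjoint sets. So $\Lambda_{n-1}(f_j,f_j+\eps_j)$ is bounded away from zero, although the two functions differ by a constant that tends to zero.

\subsection{Prescribed Lengths}
\label{sec:lengths}

Let $(\ell_i)$ be a decreasing sequence with $\sum(16\ell_i)^n\leq1$. Round each $8\ell_i$ up to a power of $2$. The dyadic cubes with these sides have total volume at most $1$, so they can be placed in $[0,1]^n$ with disjoint interiors, in decreasing order of size. Thus the $\ell_i$ are lengths of intervals of a Lipschitz function. In other words, Theorem~\ref{thm:critical} is the only restriction on the decay of the lengths. Taking $\ell_i=c\,(i\log^2(i+1))^{-1/n}$ and using \eqref{eq:norm} proves Theorem~\ref{thm:main}(2).

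\subsection{A Logarithmic Spike}

Near the origin, the unbounded function $\log\log(1/\abs x)$ has gradient in $L^n$, and in every Lorentz space $L^{n,r}$ with $r>1$. Its truncations, multiplied by a fixed cutoff, have gradients that are bounded in these spaces, while their longest interval in degree $0$ tends to infinity. So none of these spaces can replace $L^{n,1}$.

\section{Statistics with landscapes}
\label{sec:stat}

Let $F$ be a Borel random element of $C(X)$. When $\lambda(F)$ lies in $L^p$ almost surely, it is a Borel random element of $L^p$. Indeed, by Fatou's lemma, $f\mapsto\norm{\lambda(f)-v}_p$ is lower semicontinuous for each $v\in L^p$. Let $\overline\lambda^m$ be the mean of $m$ independent copies of $\lambda(F)$. We say that the \emph{central limit theorem holds in $L^p$} if $\lambda(F)\in L^p$ almost surely and $\sqrt m(\overline\lambda^m-E\lambda(F))$ converges weakly in $L^p$ to a Gaussian.

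\citet{bubenik} proves the strong law when $E\norm{\lambda(F)}_p<\infty$, and the central limit theorem when $p\geq2$ and $E\norm{\lambda(F)}_p^2<\infty$. For $p\geq n-1$, Theorem~\ref{thm:main} applied to $F$ and the constant $\max F$ gives $\norm{\lambda(F)}_p\leq C_X[F]^{1+1/p}$. This yields conditions on $F$ itself.

\begin{corollary}\label{cor:limit}
Let $n-1\leq p<\infty$, in setting \textup{(P)} or \textup{(M)}. If $E[F]^{1+1/p}<\infty$, then $\overline\lambda^m\to E\lambda(F)$ in $L^p$ almost surely. If $p\geq2$ and $E[F]^{2+2/p}<\infty$, then the central limit theorem holds in $L^p$.
\end{corollary}

For $n\geq3$ this covers every admissible $p$. For $n=2$ there is a second threshold, which we establish in the appendix.

\begin{theorem}[Range of the Central Limit Theorem]\label{thm:clt}
Let $X$ be as in \textup{(P)}, fix a homological degree at most $n-1$, and let $1\leq p<\infty$. The central limit theorem holds in $L^p$ for every $F$ with $\norm F_\infty+\Lip(F)\leq1$ if and only if either $n\geq3$ and $p\geq n-1$, or $n=2$ and $p>4/3$.
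\end{theorem}

\appendix

\section{Proofs}

In Sections~\ref{sec:defect}--\ref{sec:gluing} we take $H$ to be the sum over all degrees, which only increases the ranks. The constants $c,C>0$ depend only on $n$, and from Section~\ref{sec:gluing} on also on $X$. Balls are closed. Let $\V$ be the space of continuous, compactly supported functions on $\R^n$ with weak gradient in $L^{n,1}$.

\subsection{The Gaussian Defect}
\label{sec:defect}

Let $\mathbf z$ be a standard normal vector in $\R^n$, and let $\gamma_\sigma$ be the density of $\sigma\mathbf z$. Let $\Phi$ be the standard normal distribution function, and let $I=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric profile. On $(0,1)$ it satisfies $I''=-1/I$.

Let $f\in\V$ with $f\leq0$. For $\min f<t<0$ the set $\{f<t\}$ is open, bounded and nonempty. For $x\in\R^n$ and $\sigma>0$, define
\[
 u_t(x,\sigma)=\Pr\bigl(f(x+\sigma\mathbf z)<t\bigr),\qquad
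 J_t=\frac{I(u_t)}\sigma,\qquad
 \D_t=\frac{I(u_t)}{\sigma^2}-\frac{\abs{\nabla u_t}^2}{I(u_t)} .
\]
Here $\nabla$ and $\Delta$ act on $x$. Since $u_t$ is the convolution of $\gamma_\sigma$ with an indicator function, it is smooth, takes values in $(0,1)$, and satisfies
\begin{equation}\label{eq:derivs}
 \partial_\sigma u_t=\sigma\Delta u_t,\qquad \sigma^{\abs\alpha+l}\abs{\partial_x^\alpha\partial_\sigma^lu_t}\leq C_{\alpha,l}.
\end{equation}

We need three facts. First,
\begin{equation}\label{eq:reverse}
 \abs{\nabla u_t}\leq J_t,\quad\text{that is,}\quad\D_t\geq0 .
\end{equation}
Indeed, for a unit vector $e$, the quantity $\sigma\partial_eu_t$ is the integral of $\langle\mathbf z,e\rangle$ over an event of probability $u_t$. This is largest when the event is a half-space, and then it equals $I(u_t)$. So the \emph{defect} $\D_t$ vanishes for half-spaces.

Second, we have
\[
 \partial_\sigma J_t=-\sigma^{-2}I(u_t)+I'(u_t)\Delta u_t,\qquad
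 \sigma\Delta J_t=I'(u_t)\Delta u_t-\abs{\nabla u_t}^2/I(u_t),
\]
and so
\begin{equation}\label{eq:heat}
 \partial_\sigma J_t=\sigma\Delta J_t-\D_t .
\end{equation}

Third, the Gaussian isoperimetric inequality \citep{borell,sudakov} states that a smooth domain of standard Gaussian measure $u$ has Gaussian boundary measure at least $I(u)$. For smooth $f$, rescaling and the coarea formula give
\begin{equation}\label{eq:iso}
 \int_{\min f}^0J_t(x,\sigma)\,dt\leq(\gamma_\sigma*\abs{\nabla f})(x).
\end{equation}
This extends to $f\in\V$ by mollification and Fatou's lemma, because $\{f=t\}$ is null for almost every $t$.

Let $\mu_f$ be the measure on $\R^n\times(0,\infty)$ with density $\int_{\min f}^0\D_t\,dt$. Let $\M$ be the Hardy--Littlewood maximal operator.

\begin{lemma}\label{lem:packing}
Let $f\in\V$ with $f\leq0$, and let $r>0$.
\begin{enumerate}
\item $\mu_f(\R^n\times(0,r])\leq\norm{\nabla f}_1-\norm{\gamma_r*\nabla f}_1$.
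\item If $B$ is a ball of radius $r$ and $y\in B$, then $\mu_f(B\times(0,r])\leq Cr^n\M\abs{\nabla f}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be smooth and compactly supported, and let $0<\eps<r$. By \eqref{eq:heat},
\[
 \int_\eps^r\!\!\int\psi\D_t\,dx\,d\sigma+\int\psi J_t(\cdot,r)\,dx=\int\psi J_t(\cdot,\eps)\,dx+\int_\eps^r\sigma\!\int J_t\Delta\psi\,dx\,d\sigma .
\]
Since $-\gamma_r*f=\int_{\min f}^0u_t(\cdot,r)\,dt$, inequality \eqref{eq:reverse} gives $\abs{\gamma_r*\nabla f}\leq\int_{\min f}^0J_t(\cdot,r)\,dt$. Integrating the identity above in $t$ and using \eqref{eq:iso}, we obtain
\begin{equation}\label{eq:test}
 \int_{\{\eps<\sigma\leq r\}}\!\!\psi\,d\mu_f+\int\psi\abs{\gamma_r*\nabla f}\leq\int\psi\,(\gamma_\eps*\abs{\nabla f})+\int_0^r\sigma\!\int\abs{\Delta\psi}\,(\gamma_\sigma*\abs{\nabla f})\,dx\,d\sigma .
\end{equation}
For (1), let $\psi$ increase to $1$ with $\norm{\Delta\psi}_\infty\to0$, and then let $\eps\to0$.

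For (2), take $0\leq\psi\leq1$, equal to $1$ on $B$ and supported in the doubled ball $2B$, with $\abs{\Delta\psi}\leq Cr^{-2}$. Since $1_{2B}\leq Cr^n\gamma_r(y-\cdot)$, for every $\sigma>0$ we have
\[
 \int_{2B}\gamma_\sigma*\abs{\nabla f}\leq Cr^n\bigl(\gamma_{\sqrt{r^2+\sigma^2}}*\abs{\nabla f}\bigr)(y)\leq Cr^n\M\abs{\nabla f}(y).
\]
Insert this in \eqref{eq:test} and let $\eps\to0$.
\end{proof}

Let $K\geq1$ be a constant depending only on $n$, to be fixed in Proposition~\ref{prop:count}. For $g\in\V$, let $\omega_g(x,\sigma)=\osc_{B(x,K\sigma)}g$.

\begin{lemma}\label{lem:embedding}
For $f,g\in\V$ with $f\leq0$,
\[
 \int(\omega_g/\sigma)^{n-1}\,d\mu_f\leq C\norm{\nabla g}_{n,1}^{n-1}\norm{\nabla f}_{n,1}.
\]
\end{lemma}

\begin{proof}
For $s>0$ let $O_s=\{(x,\sigma)\mid\omega_g(x,\sigma)>s\sigma\}$. The balls $B(x,K\sigma)$ with $(x,\sigma)\in O_s$ have bounded radii. By the Vitali covering lemma there are disjoint balls $B_i=B(x_i,K\sigma_i)$ in this family such that each ball of the family meets some $B_i$ of at least half its radius. Hence $O_s\subset\bigcup_i3B_i\times(0,3K\sigma_i]$. By Lemma~\ref{lem:packing}(2),
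\[
 \mu_f(O_s)\leq C\int_{\bigcup B_i}\M\abs{\nabla f}.
\]
By \eqref{eq:osc} and Minkowski's integral inequality,
\begin{align*}
 \Bigl(\sum_i(s\sigma_i)^n\Bigr)^{1/n}&\leq C\Bigl(\sum_i\norm{1_{B_i}\nabla g}_{n,1}^n\Bigr)^{1/n}\\
 &\leq C\int_0^\infty\Bigl(\sum_i\bigl|B_i\cap\{\abs{\nabla g}>\theta\}\bigr|\Bigr)^{1/n}d\theta\leq C\norm{\nabla g}_{n,1}.
\end{align*}
So $\bigcup B_i$ has measure at most $v(s)=Cs^{-n}\norm{\nabla g}_{n,1}^n$, and $\mu_f(O_s)\leq C\int_0^{v(s)}(\M\abs{\nabla f})^*(r)\,dr$. Exchanging the order of integration,
\[
 (n-1)\int_0^\infty s^{n-2}\mu_f(O_s)\,ds\leq C\norm{\nabla g}_{n,1}^{n-1}\int_0^\infty(\M\abs{\nabla f})^*(r)\,r^{1/n-1}\,dr .
\]
The left side is the integral in the statement. The last integral is $n\norm{\M\abs{\nabla f}}_{n,1}$. Since $n>1$, the operator $\M$ is bounded on $L^{n,1}$ by the Marcinkiewicz interpolation theorem \citep[Chapter V]{stein-weiss}.
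\end{proof}

\subsection{Counting Homology Classes}
\label{sec:count}

We will count critical points with the following form of the Kac--Rice bound.

\begin{lemma}\label{lem:rice}
Let $V_a(y)=V_0(y)+L(y)a$ for $y\in\R^d$ and $a\in\R^N$, where $V_0:\R^d\to\R^d$ and $L:\R^d\to\R^{d\times N}$ are smooth. Assume that for each $y$ some $d\times d$ minor of $L(y)$ has absolute value at least $c_0>0$. Let $a$ be uniformly distributed on $[-\eta,\eta]^N$, where $0<\eta\leq1$.
\begin{enumerate}
\item Almost surely, $0$ is a regular value of $V_a$.
\item If $V_0$, $L$ and their first derivatives are bounded by $C_0$ on a Borel set $Z$, then the expected number of zeros of $V_a$ in $Z$ is at most $C(N,c_0,C_0,\eta)\abs Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $d$ columns of $L$, forming a square matrix $L'$, and split $a=(a',a'')$ accordingly. On the open set where $L'$ is invertible we can write $V_a(y)=L'(y)(a'-\Psi(y,a''))$ with $\Psi$ smooth. At a zero, $D_yV_a=-L'D_y\Psi$. So (1) follows from Sard's theorem for $\Psi(\cdot,a'')$ and Fubini's theorem.

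Let $Z'$ be the part of $Z$ where $\abs{\det L'}\geq c_0$. There $D_y\Psi$ is bounded in terms of $N$, $c_0$ and $C_0$. By the area formula,
\[
 \int_{\R^d}\#\{y\in Z'\mid\Psi(y,a'')=a'\}\,da'=\int_{Z'}\abs{\det D_y\Psi}\,dy\leq C(N,c_0,C_0)\abs Z .
\]
Average over $a''$, divide by $(2\eta)^d$, and sum over the choices of columns.
\end{proof}

The next proposition is the main step. It bounds a persistent Betti number by the defect of a single sublevel set.

\begin{proposition}\label{prop:count}
There are constants $K$ and $C$, depending only on $n$, such that for all $f\in\V$ with $f\leq0$, all $\min f<t<0$ and all $h>0$,
\[
 \beta^{t-h,t+h}(f)\leq C\iint_{\{\omega_f\geq h\}}\D_t(x,\sigma)\,\sigma^{1-n}\,dx\,d\sigma .
\]
\end{proposition}

\begin{proof}
Write $u=u_t$ and $\sigma_j=2^{-j}$ for $j\in\Z$. Choose $R\geq1$ with $\Pr(\abs{\mathbf z}>R/4)\leq1/8$. We will choose a large $\kappa\geq1$ and a small $\eta>0$ depending only on $n$, and put $K=R+5\kappa$. The constants in Steps 1 and 2 do not depend on $\kappa$ or $\eta$.

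\medskip\noindent\emph{Step 1: a varying scale.}
Let $E_j$ be the set of $x$ such that $f$ has oscillation at least $h$ on $B(x,R\sigma_j)$. These sets are compact and decrease with $j$. Since $\{f<t\}$ is bounded and $f$ is uniformly continuous, there are integers $j_0<j_1$ such that $u(\cdot,\sigma_{j_0})\leq1/8$ everywhere and $E_j=\emptyset$ for $j>j_1$.

By mollifying an indicator function, choose smooth $\chi_j:\R^n\to[0,1]$, equal to $1$ on the open $3\kappa\sigma_j$-neighborhood of $E_j$ and supported in the closed $5\kappa\sigma_j$-neighborhood, with $\abs{\partial^\alpha\chi_j}\leq C_\alpha(\kappa\sigma_j)^{-\abs\alpha}$. For $i<j$ we have $3\sigma_i>5\sigma_j$, so $\chi_i=1$ near $\supp\chi_j$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-2/3]$ and to $1$ on $[-1/3,\infty)$. For $(x,\tau)\in\R^n\times\R$, let
\[
 s(x,\tau)=j_0+\sum_{j_0<j\leq j_1}\chi_j(x)\zeta(\tau-j),\qquad S=2^{-s}.
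\]
Thus, as $\tau$ increases, the scale $S$ is halved repeatedly, but only near places where $f$ still oscillates by $h$.

Given a point $(x,\tau)$, let $j$ be the largest index whose summand has this point in its support, or $j=j_0+1$ if there is none. Near the point, the earlier summands equal $1$ and the later ones vanish. So nearby,
\begin{equation}\label{eq:local}
 s=j-1+\chi_j(x)\zeta(\tau-j),\qquad\sigma_j\leq S\leq2\sigma_j .
\end{equation}
It follows that everywhere
\begin{equation}\label{eq:slow}
 S\abs{\nabla_xs}\leq C/\kappa,\qquad S^{\abs\alpha}\abs{\partial_x^\alpha\partial_\tau^ls}\leq C\quad\text{for }1\leq\abs\alpha+l\leq2 .
\end{equation}
Moreover, $\partial_\tau s$ vanishes outside the sets $\supp\chi_j\times(j-1,j)$, for $j_0<j\leq j_1$. On the $j$th of these sets, \eqref{eq:local} holds with that index $j$.

\medskip\noindent\emph{Step 2: a random perturbation.}
Fix a smooth $\xi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Let $a$ be uniform on $[-\eta,\eta]^{4n+1}$. Name its coordinates $a_0$, $a_{i,e}$ and $a'_{i,e}$, where $1\leq i\leq n$ and $e\in\Z/2$. Writing $\bar l$ for $l$ modulo $2$, let
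\begin{align*}
 P(x,\tau)&=a_0+\sum_{l\in\Z}\xi(s-l)\sum_{i=1}^n\bigl(a_{i,\bar l}\cos(2^lx_i)+a'_{i,\bar l}\sin(2^lx_i)\bigr),\\
 G(x,\tau)&=u(x,S)-\tfrac12+P(x,\tau),\\
 V_a(x,\tau)&=(G,\,S\nabla_xG)\in\R^{n+1}.
\end{align*}
At each point at most two values of $l$ contribute, and they satisfy $1/2<2^lS<2$. So $\abs P+S\abs{\nabla_xP}\leq C\eta$. By the chain rule, \eqref{eq:derivs} and \eqref{eq:slow}, the vectors $S\nabla_xG$ and $S(\nabla u)(x,S)$ differ by at most $C(\eta+1/\kappa)$. We now fix $\kappa$ and $\eta$ so that
\begin{equation}\label{eq:small}
 \abs P\leq\tfrac18,\qquad\bigl|S\nabla_xG-S(\nabla u)(x,S)\bigr|\leq\tfrac1{10}.
\end{equation}

The map $V_a$ is affine in $a$. To check the hypothesis of Lemma~\ref{lem:rice} at a point, choose $l$ with $\abs{s-l}\leq1/2$. There $\xi(s-l)=1$ and $\xi'(s-l)=0$, and the other indices with the parity of $l$ do not contribute. For each $i$, select $a_{i,\bar l}$ if $\abs{\sin(2^lx_i)}\geq2^{-1/2}$, and select $a'_{i,\bar l}$ otherwise. The coefficient of the selected parameter in $S\nabla_xG$ is a multiple of the $i$th basis vector, of length at least $2^{l-s}2^{-1/2}\geq1/2$. The coefficient of $a_0$ in $V_a$ is $(1,0,\ldots,0)$. So these $n+1$ columns have a minor of absolute value at least $2^{-n}$.

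Hence $0$ is almost surely a regular value of $V_a$. At a zero of $V_a$ we have $\nabla_xG=0$, so regularity means that $\partial_\tau G\neq0$ and that the Hessian $\nabla_x^2G$ is invertible. Since $G$ depends on $\tau$ only through $s$, each zero lies in one of the sets $\supp\chi_j\times(j-1,j)$. Let $\nu$ be the number of zeros.

\medskip\noindent\emph{Step 3: $\beta^{t-h,t+h}(f)\leq2\nu$ almost surely.}
We have $G<0$ when $\tau=j_0$, and also for all $x$ outside a compact set. So
\[
 \Omega=\{x\mid G(x,j_1)\geq0\}
\]
is a compact domain with smooth boundary, and $\Sigma=\{G=0,\ j_0\leq\tau\leq j_1\}$ is a compact manifold with boundary $\partial\Omega\times\{j_1\}$. The critical points of the function $\tau$ on $\Sigma$ are the zeros of $V_a$. They are interior, and they are nondegenerate, with Hessian $-\nabla_x^2G/\partial_\tau G$.

The Morse inequalities for $\tau$ and $-\tau$ give $\dim H(\Sigma)\leq\nu$ and $\dim H(\Sigma,\partial\Sigma)\leq\nu$. So $\dim H(\partial\Omega)\leq2\nu$. The map $H(\partial\Omega)\to H(\Omega)$ is onto. In positive degrees this follows from the Mayer--Vietoris sequence for $\Omega$ and the closure of its complement in $\R^n$. In degree $0$ it holds because each component of $\Omega$ meets $\partial\Omega$. Thus $\dim H(\Omega)\leq2\nu$.

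It remains to show that
\begin{equation}\label{eq:sandwich}
 \{f<t-h\}\subset\Omega\subset\{f<t+h\}.
\end{equation}
Given $x$, let $j$ be the largest index in $(j_0,j_1]$ with $\chi_j(x)>0$, or $j=j_0$ if there is none. Then $x\notin E_{j+1}$ and $S=S(x,j_1)\leq\sigma_{j-1}=4\sigma_{j+1}$. So $f$ has oscillation less than $h$ on $B(x,RS/4)$. If $f(x)<t-h$, this ball lies in $\{f<t\}$, and so $u(x,S)\geq7/8$. If $f(x)\geq t+h$, the ball misses $\{f<t\}$, and so $u(x,S)\leq1/8$. Since $\abs P\leq1/8$, this proves \eqref{eq:sandwich}.

\medskip\noindent\emph{Step 4: the expected number of zeros.}
Let $Z_j$ be the compact set of $x\in\supp\chi_j$ for which some $\sigma\in[\sigma_j,2\sigma_j]$ satisfies
\[
 \abs{u(x,\sigma)-\tfrac12}\leq\tfrac18,\qquad\sigma\abs{\nabla u(x,\sigma)}\leq\tfrac1{10}.
\]
By \eqref{eq:local} and \eqref{eq:small}, almost surely every zero of $V_a$ lies in some $Z_j\times(j-1,j)$. On this set, use the variables $(x/\sigma_j,\tau)$. By \eqref{eq:derivs}, \eqref{eq:local} and \eqref{eq:slow}, the coefficients of the affine map $a\mapsto V_a$ and their first derivatives in these variables are bounded by $C$. So Lemma~\ref{lem:rice} gives
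\begin{equation}\label{eq:expected}
 E\nu\leq C\sum_j\sigma_j^{-n}\abs{Z_j}.
\end{equation}

Let $x\in Z_j$. By \eqref{eq:derivs}, there is a subinterval of $[\sigma_j,2\sigma_j]$ of length $c\sigma_j$ on which $\abs{u-1/2}\leq1/4$ and $\sigma\abs{\nabla u}\leq1/5$. There $I(u)\geq I(1/4)>3/10$, and so
\[
 \sigma^2\D_t\geq\tfrac3{10}-\tfrac1{25}\cdot\tfrac{10}3=\tfrac16 .
\]
Since $\D_t\geq0$ everywhere, it follows that
\[
 \sigma_j^{-n}\abs{Z_j}\leq C\int_{Z_j}\int_{\sigma_j}^{2\sigma_j}\D_t\,\sigma^{1-n}\,d\sigma\,dx .
\]
For $x\in Z_j$ and $\sigma\geq\sigma_j$, the ball $B(x,K\sigma)$ contains $B(y,R\sigma_j)$ for some $y\in E_j$. So $\omega_f\geq h$ on the region of integration. These regions do not overlap for different $j$. Summing over $j$ and using \eqref{eq:expected} and Step~3 completes the proof.
\end{proof}

For a continuous function $g\leq0$ on any space, let
\[
 m_g(h)=\int_{-\infty}^0\beta^{b-2h,b}(g)\,db .
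\]
This is nonincreasing in $h$. (The function $\beta^{a,b}$ is monotone in each variable, hence measurable, and we only need $m_g(h)$ for almost every $h$.) For $f\in\V$ with $f\leq0$, let
\[
 \Theta(f,\delta)=\int\min(\omega_f,\delta)^{n-1}\sigma^{1-n}\,d\mu_f .
\]
Note that $\beta^{t-h,t+h}(f)=0$ for $t\leq\min f$. Integrating Proposition~\ref{prop:count} in $t$ and then in $h$ gives
\begin{equation}\label{eq:euclid}
 \int_0^\delta m_f(h)h^{n-2}\,dh\leq C\,\Theta(f,\delta).
\end{equation}

\subsection{From Euclidean Space to $X$}
\label{sec:gluing}

\begin{proposition}\label{prop:gluing}
In settings \textup{(P)} and \textup{(M)} there are finitely many linear maps $f\mapsto f_U\in\V$ with the following properties. The $f_U$ are supported in a fixed ball, and $\norm{\nabla f_U}_{n,1}\leq C([f]+\norm f_\infty)$. If $\max f=0$, then $f_U\leq0$ and
\[
 T_{n-1}(f,\delta)\leq C\sum_U\Theta(f_U,\delta)\qquad\text{for all }0\leq\delta\leq\infty .
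\]
\end{proposition}

\begin{proof}
Identify $X$ with a simplicial complex as in Section~\ref{sec:settings}. Let $\U$ be the set of closed simplices in setting (P), and the set of open stars of simplices in setting (M). In both cases $\U$ is a finite cover, and the intersection of two members is empty or a member. Assume that $\max f=0$, and write $m_Y$ for $m_{f|Y}$.

Let $Y_1$ and $Y_2$ be unions of members of $\U$. The sublevel sets of $f$ on $Y_1$ and $Y_2$ have a Mayer--Vietoris sequence that is natural in the level. In setting (M) this holds because they are open. In setting (P) it follows by exhausting the open set $\{f<b\}$ by compact subpolyhedra and taking the direct limit. So we have an exact sequence of persistence modules $A'\to A\to A''$, where $A$ comes from $Y_1\cup Y_2$, $A'$ is the sum of the modules of $Y_1$ and $Y_2$, and $A''$ comes from $Y_1\cap Y_2$.

For $b_1\leq b_2\leq b_3$, the kernel of $A_{b_1}\to A''_{b_2}$ has codimension at most $\rank(A''_{b_1}\to A''_{b_2})$. By exactness, its image in $A_{b_2}$ lies in the image of $A'_{b_2}$. Hence
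\[
 \rank(A_{b_1}\to A_{b_3})\leq\rank(A''_{b_1}\to A''_{b_2})+\rank(A'_{b_2}\to A'_{b_3}).
\]
Taking $(b_1,b_2,b_3)=(b-2h,b-h,b)$ and integrating over $b<0$, we get
\[
 m_{Y_1\cup Y_2}(h)\leq m_{Y_1\cap Y_2}(h/2)+m_{Y_1}(h/2)+m_{Y_2}(h/2).
\]
If $Y_1$ is a union of $r$ members and $Y_2\in\U$, then $Y_1\cap Y_2$ is a union of at most $r$ members. So induction on $r$ gives a constant $0<c\leq1$ with
\begin{equation}\label{eq:mv}
 m_X(h)\leq C\sum_{U\in\U}m_U(ch).
\end{equation}

Next we replace $f|U$ by a function $g$ on $Q=[0,1]^n$. In setting (P), identify $U\times[0,1]^{n-\dim U}$ with $Q$ by a bi-Lipschitz map, and let $g$ be the pullback of $f$. Then $m_U=m_g$.

In setting (M), the closure of $U$ is a piecewise-linear $n$-ball. Identify it with $Q$ by a piecewise-linear homeomorphism, which is bi-Lipschitz, and let $g$ correspond to $f$. Then $U$ contains the interior of $Q$. Let $\rho$ be a contraction of $Q$ towards its center, so close to the identity that $g$ changes by less than $h$ along the linear homotopy. This homotopy preserves $U$. So the inclusion $U\cap\{g<b-2h\}\to U\cap\{g<b\}$ is homotopic to the composite
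\[
 U\cap\{g<b-2h\}\to\{g<b-2h\}\to\{g<b-h\}\xrightarrow{\ \rho\ }U\cap\{g<b\}.
\]
Hence $m_U(h)\leq m_g(h/2)$. In both settings, $\norm{\nabla g}_{n,1}\leq C[f]$.

Finally, let $\pi:\R^n\to Q$ be the folding map given by repeated reflection in the faces of $Q$. Fix a smooth, compactly supported $\psi:\R^n\to[0,1]$ equal to $1$ on $Q$, and let $f_U=\psi\cdot(g\circ\pi)$. This formula is linear in $f$, and it gives the stated support and norm bounds. Since $g\leq0$, we have $g\circ\pi\leq f_U\leq0$. So $\pi$ retracts $\{f_U<b\}$ onto $\{g<b\}$ for every $b$, and $m_g\leq m_{f_U}$. The result now follows from \eqref{eq:layer}, \eqref{eq:mv} and \eqref{eq:euclid}.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Subtract a constant so that $\max f=0$. Then $\norm f_\infty\leq C[f]$. By \eqref{eq:norm}, Proposition~\ref{prop:gluing} and Lemma~\ref{lem:embedding},
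\[
 \Pers_n(f)=n2^{n-1}T_{n-1}(f,\infty)\leq C\sum_U\Theta(f_U,\infty)\leq C\sum_U\norm{\nabla f_U}_{n,1}^n\leq C[f]^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Let $\eps_i=\norm{f_i-f}_\infty$. By Theorem~\ref{thm:critical} and dominated convergence, $T_{n-1}(f,\eps_i)\to0$. By Lemma~\ref{lem:trunc} it suffices to show that
\begin{equation}\label{eq:ui}
 T_{n-1}(f_i,\eps_i)\to0 .
\end{equation}
Adding constants does not change $T_{n-1}$, and $\max f_i\to\max f$. So, keeping the same numbers $\eps_i$, we may assume that all of these functions have maximum $0$. Fix $U$, and let $v_i=(f_i)_U$ and $v=f_U$. Then $\nabla v_i\to\nabla v$ in $L^{n,1}$ and in $L^1$. By Proposition~\ref{prop:gluing} it suffices to show that $\Theta(v_i,\eps_i)\to0$.

Let $g$ be smooth and compactly supported, and let $r>0$. For $\sigma>r$ we bound $\min(\omega_{v_i},\eps_i)$ by $\eps_i$. For $\sigma\leq r$ we bound it by $2K\sigma\Lip(g)+\omega_{v_i-g}$. Lemma~\ref{lem:packing}(1) and Lemma~\ref{lem:embedding} give
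\begin{align*}
 \Theta(v_i,\eps_i)\leq{}&(\eps_i/r)^{n-1}\norm{\nabla v_i}_1+C\Lip(g)^{n-1}\bigl(\norm{\nabla v_i}_1-\norm{\gamma_r*\nabla v_i}_1\bigr)\\
 &+C\norm{\nabla(v_i-g)}_{n,1}^{n-1}\norm{\nabla v_i}_{n,1}.
\end{align*}
Let $i\to\infty$ and then $r\to0$. We find that
\[
 \limsup_i\Theta(v_i,\eps_i)\leq C\norm{\nabla(v-g)}_{n,1}^{n-1}\norm{\nabla v}_{n,1}.
\]
Taking $g$ to be a mollification of $v$ makes the right side arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wasserstein}]
Let $\eps=\norm{f-g}_\infty$, and take a bijection between the diagrams that moves points by at most $\eps$. Whenever two matched points of persistence $\ell$ and $\ell'$ are farther apart than $\max(\ell,\ell')/2$, match each to its nearest diagonal point instead. Then the cost of each pair is at most $\min(\eps,\ell/2)$, where $\ell$ is the persistence of one of its points. Summing over the points of both diagrams,
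\[
 W_p(D(f),D(g))^p\leq\eps^{p-n}\sum\min(\eps,\ell/2)^n .
\]
The middle half of an interval of length $\ell$ contributes at least
\[
 (\ell/2)\min(\eps,\ell/4)^{n-1}\geq2^{1-n}\min(\eps,\ell/2)^n
\]
to $T_{n-1}(\cdot,\eps)$. So the sum is at most $2^{n-1}(T_{n-1}(f,\eps)+T_{n-1}(g,\eps))$. Now apply Theorem~\ref{thm:critical} for the first claim, and \eqref{eq:ui} for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Corollary~\ref{cor:limit} covers $p\geq\max(2,n-1)$, and Theorem~\ref{thm:main}(2) excludes $p<n-1$. It remains to treat $n=2$ and $1\leq p<2$.

For these $p$, a centered random element $V$ of $L^p$ satisfies the central limit theorem if and only if $\int(E\,V(z)^2)^{p/2}dz<\infty$ \citep[Section 9.3 and Theorem 10.7]{ledoux-talagrand}. By Theorem~\ref{thm:main}, $\lambda=\lambda(F)$ is bounded in $L^p$, so $E\lambda\in L^p$. Since $E\lambda^2=\Var\lambda+(E\lambda)^2$ pointwise, the criterion becomes
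\begin{equation}\label{eq:pregaussian}
 \sum_k\int\bigl(E\lambda_k(t)^2\bigr)^{p/2}\,dt<\infty .
\end{equation}

Suppose that $p>4/3$. If $\lambda_k(t)=h>0$, then $k$ intervals have length at least $2h$. So Theorem~\ref{thm:critical} gives $\lambda_k\leq Ck^{-1/2}$. It also shows that the numbers $\alpha_k=E\int\lambda_k\,dt$ have a finite sum. Each $\lambda_k$ is supported in $[-1,1]$. By Jensen's and H\"older's inequalities, the left side of \eqref{eq:pregaussian} is at most
\[
 C\sum_k(k^{-1/2}\alpha_k)^{p/2}\leq C\Bigl(\sum_k\alpha_k\Bigr)^{p/2}\Bigl(\sum_kk^{-p/(4-2p)}\Bigr)^{1-p/2}.
\]
This is finite because $p>4-2p$.

Suppose that $p\leq4/3$. With $f_j$ and $\eps_j$ as in Section~\ref{sec:grid}, let $F=f_J+Y$. Here $\Pr(J=j)=cj^{-3/2}$ for $j\geq1$, and $Y$ is independent of $J$ and uniform on $[0,1]$. For $4^{j-1}<k\leq4^j$ and $0\leq t\leq1/2$,
\[
 E\lambda_k(t)^2\geq cj^{-3/2}\int_0^{\eps_j}\min(y,\eps_j-y)^2\,dy\geq c'j^{-3/2}8^{-j}.
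\]
Since $p/2\leq2/3$, the left side of \eqref{eq:pregaussian} is at least a positive multiple of
\[
 \sum_j4^j\bigl(j^{-3/2}8^{-j}\bigr)^{2/3}=\sum_j\frac1j=\infty .
\]
Dividing $F$ by a constant ensures that $\norm F_\infty+\Lip(F)\leq1$, and does not affect this divergence.
\end{proof}

\end{document}
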